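\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathcal J}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Inner geometry and weights]{Inner bi-Lipschitz geometry and the weights of double points and cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension, the inner bi-Lipschitz type of a weighted homogeneous isolated double point $y^2=g(z)$ determines the weights of $g$ up to a common factor. The same holds for $y^a=g(z)$ if $y$ has the highest weight. If the quadratic part of the equation has rank at least two, all the normalized weights are determined.
\end{abstract}

\maketitle

\section{Introduction and main results}

How much of the grading of a weighted homogeneous singularity can be read from its inner metric, in which distance is measured along paths in the variety? Birbrair, Fernandes and Neumann \cite{BFN} took up this question for surfaces. They showed that a surface whose two lowest weights differ is not metrically conical. They also found an inequality that the weights of two inner bi-Lipschitz equivalent surfaces must satisfy. Birbrair, Neumann and Pichon \cite{BNP} later classified the inner geometry of all normal surface singularities.

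In higher dimensions there are obstructions to metric conicalness, such as choking horns \cite{BFGO} and the fast cycles of Kerner and Mendes \cite{KM}. Fernandes, Medeiros and Sampaio \cite{FMS} recently recovered the exponents of a Brieskorn--Pham polynomial from the \emph{outer} metric of its zero set. Here we use only the inner metric, which carries less information, and we allow an arbitrary weighted homogeneous polynomial $g$ with an isolated critical point.

Let $n\ge2$, and let $g(z_1,\dots,z_n)$ be such a polynomial, of degree $d$. We order the weights and scale them to rational numbers
\[
1=w_1\le w_2\le\dots\le w_n .
\]
By a \emph{cyclic cover} we mean the germ at $0$ of
\[
V=\{(z,y)\in\C^n\times\C : y^a=g(z)\},\qquad a\ge2,\quad w_n\le d/a .
\]
Thus $y$ has the highest weight. The homeomorphisms below are not assumed to be subanalytic, nor to respect the covering maps.

\begin{itheorem}\label{th:1}
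If two cyclic covers $y^a=g(z)$ and $y^{a'}=g'(z)$ are inner bi-Lipschitz homeomorphic, then $w_l=w'_l$ for $l=1,\dots,n$.
\end{itheorem}

By Saito \cite{Sai}, a weighted homogeneous isolated hypersurface singularity has an equation of degree $1$ with all weights in $(0,\frac12]$. These \emph{normalized weights} are analytic invariants.

\begin{icorollary}\label{co:2}
Suppose that two weighted homogeneous isolated hypersurface singularities of dimension $n$ and multiplicity two are inner bi-Lipschitz homeomorphic. Then their $n$ lowest normalized weights are proportional. If the quadratic parts of both equations have rank at least two, then all their normalized weights are equal.
\end{icorollary}

In particular, let $f$ and $f'$ be any weighted homogeneous polynomials with isolated critical points. If $\{uv=f\}$ and $\{uv=f'\}$ are inner bi-Lipschitz homeomorphic, then $f$ and $f'$ have the same normalized weights. They therefore have the same Milnor number and the same spectrum.

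Topology alone does not give this. For coprime $1\le p<q$, consider
\[
y^2=z_1z_2(z_1^q+z_2^p)+z_3^2 .
\]
This threefold has a small resolution whose exceptional set is a chain of two rational curves. Its link is therefore the connected sum of two copies of $S^2\times S^3$, by \cite{Sm}. Since $w_2=q/p$, no two of these germs are inner bi-Lipschitz homeomorphic.

We do not settle the question for arbitrary weighted homogeneous hypersurfaces: the form of the equation is used both to construct our cycles and to fill them. Nor does the argument recover the weight of $y$ when it exceeds $w_n$.

\smallskip
The idea of the proof is as follows. At scale $r$, call a point central if $|z_l|=O(r^{w_l})$ for all $l$. The central points lie over a box whose sides display the weights. Near a generic central point we find essential cycles with filling radius $O(r^{w_n})$. We then show that an essential cycle this thin must contain a central point. So a bi-Lipschitz map matches the two boxes, and we compare their dimensions one scale at a time.

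These cycles play the role of the fast loops in \cite{BFN}. Their thinness is a version of Gromov's filling radius \cite{Gr}, and is related to moderately discontinuous homology \cite{MD}. Rescaled limits of a bi-Lipschitz map are used as in \cite{Sam}. In \cite{FMS} such limits are used to match coordinate subspaces marked by vanishing cycles. Our main additional difficulty is that $g$ may have non-isolated singularities on coordinate subspaces, or vanish on them.

\section{Proofs}

Homology has rational coefficients. For $s>0$ write $s\cdot(z,y)=((s^{w_l}z_l)_l,s^{d/a}y)$, and use the same notation for any subset of the coordinates. Put
\[
t(z,y)=t(z)=\max_l|z_l|^{1/w_l}.
\]
On $V$, near $0$, we have $|z|=O(t)$ and $|y|=O(t^{w_n})$.

Distances and diameters are inner unless stated otherwise. A compact semialgebraic set is a finite union of closed sets on each of which inner and Euclidean distances are comparable \cite{BM}. Hence \emph{a connected subset of $V$ near $0$ has diameter at most a constant times its Euclidean diameter}. We apply this often to lifts of segments in $\C^n$. Such lifts exist from any starting point, since $g$ has continuous $a$-th roots along a segment.

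\begin{lemma}\label{le:1}
Let $I$ be a nonempty proper subset of $\{1,\dots,n\}$, and put $w_I=\max_{i\in I}w_i$. There is a nonempty Zariski open set $U_I\subset\C^I$ with the following property. For each compact $K\subset U_I$ there is $c>0$ such that
\[
\max_{l\notin I}|\partial_lg(z)|\ge c\,s^{w_I}
\]
whenever $t(z)=1$ and $z_I=s\cdot b$, with $b\in K$ and $s$ small.
\end{lemma}

\begin{proof}
The argument is in the spirit of Teissier's idealistic Bertini theorem \cite{Te}. Choose $N$ so that the numbers $W_l=Nw_l$ and $E=Nd$ are integers, and put $W=Nw_I<E$. On $\C^I\times\C\times(\C^{n-|I|}-\{0\})$ consider
\[
\Psi(b,\sigma,\zeta)=g\bigl((\sigma^{W_i}b_i)_{i\in I},\zeta\bigr).
\]
Take a log resolution of the ideal $\mathfrak a$ generated by $\sigma^{W+1}$ and the derivatives $\Psi_{\zeta_l}$. Let $\Delta$ be a component of the divisor of $\mathfrak a$ that dominates $\C^I$. At a general point of $\Delta$ there are local coordinates which include the $b_i$ and an equation $\theta$ of $\Delta$ with $\sigma=\theta^e$.

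We claim that $\min_l\ord_\Delta\Psi_{\zeta_l}\le eW$. Suppose not. Euler's relation reads
\[
\sigma\Psi_\sigma+\sum_{l\notin I} W_l\zeta_l\Psi_{\zeta_l}=E\Psi .
\]
With the chain rule, it shows that $\theta\partial_\theta\Psi-eE\Psi$ has order greater than $eW$. Since $E>W$, it follows that $\ord_\Delta\Psi>eW$. Differentiating in the coordinate $b_i$ and using the chain rule again gives $\ord_\Delta\Psi_{b_i}>eW$. But $\Psi_{b_i}=\sigma^{W_i}\partial_ig$. So all derivatives of $g$ vanish at a point $(0,\zeta)\ne0$, a contradiction.

Let $U_I$ be the complement of the closures of the images of the remaining components. Over $U_I$, the pullback of $\sigma^W$ lies in the pullback of $\mathfrak a$. The resolution is proper, so on compact sets
\[
|\sigma|^W\le C\bigl(\max_l|\Psi_{\zeta_l}|+|\sigma|^{W+1}\bigr).
\]
Now take $\sigma=s^{1/N}$ small.
\end{proof}

Fix $b\in U_I$ and put $P=g(b,\cdot)$. By homogeneity, if $T=t(b,\zeta)$ is large then
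\begin{equation}\label{eq:1}
|\partial_lP(\zeta)|\ge c\,T^{\,d-w_I-w_l}\quad\text{for some }l\notin I .
\end{equation}
Suppose that $w_I<w_n$. Since $2w_n\le d$, these exponents are positive. So $\nabla P$ is a proper polynomial map, of some degree $\mu(P)\ge1$. The gradient of $y^a-P$ is then proper too.

By Broughton's theorem \cite{Br}, each smooth fiber of a polynomial with proper gradient is homotopy equivalent to a bouquet of spheres of the middle dimension, whose number is the total Milnor number. Thus
\begin{equation}\label{eq:2}
\text{each smooth fiber of $y^a-P$ has middle Betti number }(a-1)\mu(P)>0 .
\end{equation}

Let $\J=\{j:1\le j<n,\ w_j<w_{j+1}\}$. Let $\pi_j\colon V\to\C^j$ be the projection to the first $j$ coordinates, and write $F_b=\pi_j^{-1}(b)$.

If $\J\neq\emptyset$, put $m=\max\J$ and define a function $\chi$ on $\C^m$ as follows. If $g$ does not vanish identically on $\{z_1=\dots=z_m=0\}$, put $\chi=1$. Otherwise, since the $z_n$-axis is not critical, $g$ contains a monomial $z_iz_n^k$ with $i\le m$. As $w_i<w_n\le d/2$, we have $k\ge2$, so
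\begin{equation}\label{eq:3}
w_i+2w_n\le d .
\end{equation}
Regard $g$ as a polynomial in $z_{m+1},\dots,z_n$. After a weighted homogeneous change of the coordinate $z_i$, we may assume that the coefficient of $z_n^k$ is $z_i$. In this case put $\chi=z_i$. In both cases,
\begin{equation}\label{eq:4}
g(b,\cdot)\text{ is nonconstant whenever $b\in\C^m$ and }\chi(b)\ne0 .
\end{equation}

For $j\in\J$ choose nonempty Zariski open sets $G_j\subset U_{\{1,\dots,j\}}-\{0\}$ such that:
\begin{itemize}
\item over $G_j$, the map $\pi_j$ is a locally trivial fibration with smooth fibers (see \cite{Ve});
\item if $\chi=z_i$ with $i\le j$, then $z_i\ne0$ on $G_j$;
\item if $\chi=z_i$ with $i>j$, then $G_j$ lies in the projection of $U_{\{1,\dots,j,i\}}$;
\item $G_j$ lies in the projection of $G_J$ for all $J\in\J$ with $J>j$.
\end{itemize}

\begin{lemma}\label{le:2}
For $j\in\J$ and $b\in G_j$, some nonzero class in $H_{n-j}(F_b)$ is represented by a cycle on which $\chi$ has no zero.
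\end{lemma}

\begin{proof}
This follows from \eqref{eq:2} unless $\chi=z_i$ with $i>j$, so we assume we are in that case. Put $D=n-j\ge2$, $x=z_i$ and $P=g(b,\cdot)$. For small $\xi\in\C$ put
\[
P_\xi=P+\xi x,\qquad X_\xi=\{y^a=P_\xi\}.
\]

We first reduce to generic $\xi$. Since $\nabla P$ is proper, $X_\xi$ is smooth for small $\xi$, and $\mu(P_\xi)=\mu(P)$. Take a large ball $B$, so that $X_0\cap B$ is a deformation retract of $X_0$ and is isotopic to $X_\xi\cap B$. This gives a map $H_D(X_0)\to H_D(X_\xi)$. It is injective, because $X_\xi$ is obtained from $X_\xi\cap B$ by attaching cells of dimension at most $D$. By Broughton's theorem it is then an isomorphism.

The set $Z=X_\xi\cap\{x=0\}$ does not depend on $\xi$, and this isomorphism commutes with the restriction maps
\[
H_D(X_\xi)\cong H^D_c(X_\xi)\longrightarrow H^D_c(Z).
\]
The kernel of the restriction map is the image of $H_D(X_\xi-Z)$. It therefore suffices to show that this image is nonzero for one small generic $\xi$.

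Consider the polar curve $\{\partial_lP=0\text{ for }l\ne i\}$. Let $\Gamma$ be the sum, with multiplicities, of those components on which $x$ is nonconstant. We count zeros and poles on their smooth completions. The degree of $x$ on $\Gamma$ is
\[
\mu'=\mu(P|_{x=c})\ge1\qquad(c\text{ generic}).
\]
On $\Gamma$ we have $dP=\partial_iP\,dx$. Near a pole of $x$, inequality \eqref{eq:1} gives $|\partial_iP|\ge cT^{d-w_j-w_i}$, while $|x|\le T^{w_i}$. By \eqref{eq:3}, $d-w_j-w_i>w_i$. So where $x$ has a pole of order $p$, the function $P_\xi$ has a pole of order greater than $2p$. Hence $P_\xi$ has more than $2\mu'$ zeros on $\Gamma$.

For generic $\xi$, the function $\partial_iP+\xi$ does not vanish at any zero of $x$. So if $P_\xi$ vanishes at such a point, its order there is at most that of $x$. This accounts for at most $\mu'$ zeros. Also, for generic $\xi$, the function $P_\xi$ does not vanish at any point at infinity of $\Gamma$ where $x\ne0$. Finally, both $x$ and $P$ are constant on each discarded component of the polar curve, so $P_\xi$ does not vanish on such a component unless $x$ does.

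Thus $P_\xi$ has more than $\mu'$ zeros at finite points of $\Gamma$ with $x\ne0$, and these points lie on no discarded component. At each of them $\partial_iP_\xi\ne0$, since $X_\xi$ is smooth. So the multiplicity of the zero is the intersection number of $\Gamma$ with the level set of $x$, which is the Milnor number of $P_\xi$ on that level set. These points therefore give isolated critical points of $x\colon X_\xi-Z\to\C^*$ whose total Milnor number exceeds $(a-1)\mu'$.

Join their critical values to a generic value $c$ by disjoint paths in $\C^*$ that avoid the other atypical values. Put $Y=X_\xi\cap\{x=c\}$. We obtain more than $(a-1)\mu'$ thimbles in $H_D(X_\xi-Z,Y)$.

These thimbles are independent in $H_D(X_\xi,Y)$. Indeed, this group is the direct sum of the vanishing homology groups at the atypical values, and the local group at an isolated critical point is a direct summand of the corresponding one. (On a compactification, such a point is isolated in the support of the complex of vanishing cycles; compare \cite{ST}.)

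By \eqref{eq:2}, $H_{D-1}(Y)$ has rank $(a-1)\mu'$. So some nontrivial combination of the thimbles has zero boundary. It lifts to a class in $H_D(X_\xi-Z)$ whose image in $H_D(X_\xi)$ is nonzero.
\end{proof}

For a singular chain $c$, let $\bar c$ be the formal chain obtained by replacing each simplex by its ordered tuple of vertices. We call a cycle $c$ in $S\subset V$ \emph{$\epsilon$-thin in $S$} if
\begin{itemize}
\item its simplices have diameter at most $\epsilon$, and
\item $\bar c$ is the boundary of a finite combination of tuples of points of $S$, each of diameter at most $\epsilon$.
\end{itemize}
Diameters are measured in $V$. A $K$-Lipschitz map takes $\epsilon$-thin cycles to $K\epsilon$-thin cycles.

From now on $r$ runs through a sequence of positive numbers tending to $0$. Points, sets and cycles depend on $r$, and we pass to subsequences freely. A point $x=x_r\in V$ is \emph{central} if $t(x)=O(r)$. For $j\in\J$, it is \emph{$j$-generic} if it is central and $\pi_j(r^{-1}\cdot x)$ converges to a point of $G_j$. We also put $w_0=0$ and call the constant point $0$ \emph{$0$-generic}.

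\begin{lemma}\label{le:3}
Let $j\in\J$ and let $x$ be $j$-generic. There are a set $S\subset V$ and an $(n-j)$-cycle $c$ such that:
\begin{enumerate}
\item $S$ has diameter $O(r^{w_{j+1}})$ and contains every point of $V$ with the same $z$-coordinates as $x$;
\item $c$ is $O(r^{w_n})$-thin in $S$;
\item for some constant $\kappa>0$, $c$ does not bound in the ball of radius $\kappa r^{w_j}$ about $x$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_r=\pi_j(r^{-1}\cdot x)$, with limit $b\in G_j$. Use a local trivialization of $\pi_j$ near $b$ to move the cycle of Lemma \ref{le:2} to a cycle $c_0$ in $F_{b_r}$. Put $c=r\cdot c_0$. For small $\kappa$, the action of $r^{-1}$ takes the ball in (3) into the domain of this trivialization. This proves (3).

The cycles $\pi_m(c_0)$ lie in a fixed compact set $L\subset\C^m$ on which $\chi\ne0$. We take $L$ to be a product of discs, except that the $i$-th factor is an annulus if $\chi=z_i$ with $i>j$. In that case $n-j\ge2$. So in all cases $\pi_m(c_0)=\partial e$ for a chain $e$ in the slice $L_r$ of $L$ over $b_r$.

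By \eqref{eq:4} and Hurwitz's theorem, the polynomials $g(v,\cdot)$ with $v\in L$ all have a zero in one fixed ball. Choose a constant $R$ so that $\{t\le R\}$ contains these zeros, the cycles $c_0$ and the points $r^{-1}\cdot x$. Put
\[
S=r\cdot\bigl(F_{b_r}\cap\{t\le R\}\bigr).
\]
Over a zero of $g$ there is just one point of $V$. Every point of $S$ can be joined to one such point by lifting a segment of length $O(r^{w_{j+1}})$. Since $y=O(r^{w_n})$ on $S$, this proves (1).

In the same way, for $v\in L_r$ the set $S_v=S\cap\pi_m^{-1}(r\cdot v)$ is nonempty and has diameter $O(r^{w_n})$, uniformly in $v$. Lifting a short segment shows that $S_v\cup S_{v'}$ also has diameter $O(r^{w_n})$ if $|v-v'|\le r^{w_n}$.

Choose a point $\tau(v)\in S_v$ for each $v\in L_r$, and subdivide $c_0$ and $e$ finely enough. The usual prism is then a homology between $\bar c$ and $\tau(\overline{\pi_m(c_0)})$. The latter chain is the boundary of $\tau(\bar e)$. All tuples in the prism and in $\tau(\bar e)$ have diameter $O(r^{w_n})$, which proves (2).
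\end{proof}

\begin{lemma}\label{le:4}
Let $j\in\J\cup\{0\}$, let $x$ be $j$-generic, and let $q\ge1$ satisfy $w_j<q\le w_{j+1}$. Let $S\subset V$ lie within distance $O(r^q)$ of $x$. Suppose that $\inf_St/r$ is bounded away from $0$, and that it tends to $\infty$ if $j>0$. Let $c$ be a cycle of positive dimension that is $\epsilon$-thin in $S$, where
\begin{equation}\label{eq:5}
\epsilon\,t^{\,q-w_n}=o(r^q)\quad\text{uniformly on }S .
\end{equation}
Then $c$ bounds a chain in $V$ that lies within distance $o(r^q)$ of $S$.
\end{lemma}

\begin{proof}
Fix $p\in S$, and write $t=t(p)$ and $\delta=\epsilon/t^{w_n}$. All estimates below are uniform in $p$.

For $l\le j$ we have $z_l(p)=O(r^{w_l})$, so the maximum defining $t$ is attained at some $l>j$. For such $l$ we have $z_l(p)=O(r^q)$. Hence $t\to0$ and
\begin{equation}\label{eq:6}
t^{w_n}=O(r^q).
\end{equation}
Let $\hat z$ be the $z$-component of $t^{-1}\cdot p$, and put $\gamma=\max_{l>j}|\partial_lg(\hat z)|$. Then
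\[
\gamma\ge \mathrm{const}\cdot(r/t)^{w_j}.
\]
For $j=0$ this holds because the critical point of $g$ is isolated. For $j>0$ it follows from Lemma \ref{le:1}, since $q>w_j$ implies that $\pi_j(r^{-1}\cdot p)$ has the same limit as $\pi_j(r^{-1}\cdot x)$. Together with \eqref{eq:5} and \eqref{eq:6}, this gives
\begin{equation}\label{eq:7}
\delta=o(\gamma),\qquad \epsilon/t^{w_l}=o(\gamma\delta)\quad(l\le j).
\end{equation}

For a constant $K\ge2$, let $\Delta(p,K)$ be the open polydisc about $z(p)$ with radii
\[
K\epsilon\quad(l\le j),\qquad K\delta t^{w_l}\quad(l>j).
\]
Let $\Omega(p,K)$ be the component of its preimage in $V$ that contains $p$.

All the radii are at least $K\epsilon$, and they are $o(r^q)$ by \eqref{eq:5}. On the polydisc, $g$ varies by $O(\delta t^d)$. So on the connected set $\Omega(p,K)$ the coordinate $y$ varies by $O(\delta^{1/a}t^{d/a})$, which is $o(r^q)$ by \eqref{eq:6}. Thus $\Omega(p,K)$ contains the $\epsilon$-ball about $p$ and has diameter $o(r^q)$. Moreover, if $p'\in S$ is within distance $\epsilon$ of $p$, then $t(p')/t\to1$. So there is a constant $K'$, depending on $K$, with
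\begin{equation}\label{eq:8}
\Omega(p',K)\subset\Omega(p,K').
\end{equation}

We claim that $\Omega(p,K)$ is contractible inside $\Omega(p,K'')$ for some constant $K''$ depending on $K$. To see this, act by $t^{-1}$ and choose $l>j$ with $|\partial_lg(\hat z)|=\gamma$. Enlarge the $l$-th radius of the polydisc to $K''\delta$, keeping the other radii. By \eqref{eq:7}, for small $r$ we have
\[
\bigl|g(z)-g(\hat z)-\partial_lg(\hat z)(z_l-\hat z_l)\bigr|\le nK\gamma\delta
\]
on the enlarged polydisc.

If $|g(\hat z)|>(n+1)K\gamma\delta$, then $g$ has no zero on the original polydisc, and $\Omega(p,K)$ is itself a polydisc. Otherwise take $K''=(2n+2)K$. By Rouch\'e's theorem, the zero set of $g$ in the enlarged polydisc is a graph, on which $z_l$ is a function of the other coordinates. The straight-line deformation onto this graph in the $z_l$-direction lifts to $V$. So the preimage of the enlarged polydisc is contractible. This proves the claim.

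We now apply the method of acyclic carriers, in dimensions up to $\dim c+1$. By the claim and \eqref{eq:8}, we can assign to each tuple $(p_0,\dots,p_k)$ in $S$ of diameter at most $\epsilon$ a singular $k$-chain $\Theta(p_0,\dots,p_k)$ in $\Omega(p_0,K_k)$. We do this by induction on $k$, so that $\Theta$ fixes points and commutes with boundaries. The constants $K_k$ do not depend on $r$.

The same induction gives a chain homotopy between $\sigma\mapsto\sigma$ and $\sigma\mapsto\Theta(\bar\sigma)$, on singular simplices $\sigma$ in $S$ of diameter at most $\epsilon$. It is carried by sets of the same kind. So if $\bar c=\partial\beta$, then $c$ is homologous to $\partial\Theta(\beta)$, and all the chains involved lie within distance $o(r^q)$ of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $h\colon(V,0)\to(V',0)$ be an inner bi-Lipschitz homeomorphism. Primes denote the objects attached to $V'$.

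\smallskip\noindent\emph{Step 1: $w_n=w'_n$.}
Suppose that $w_n>w'_n$. Then $\J\ne\emptyset$. Apply Lemma \ref{le:3} at a $j$-generic point $x$, where $j=\min\J$, so that $w_j=1$. The set $h(S)$ has diameter $o(r)$, and its distance from $0$ is comparable to $r$. So $t'/r$ is bounded away from $0$ on it. The cycle $h(c)$ is $\epsilon$-thin in $h(S)$ with $\epsilon=O(r^{w_n})$, and on $h(S)$
\[
\epsilon\,(t')^{1-w'_n}=O(r^{1+w_n-w'_n})=o(r).
\]
By Lemma \ref{le:4}, applied to $V'$ with $j=0$ and $q=1$, the cycle $h(c)$ bounds within distance $o(r)$ of $h(x)$. Applying $h^{-1}$ contradicts Lemma \ref{le:3}(3). By symmetry, $w_n=w'_n$.

\smallskip\noindent\emph{Step 2: the inductive statement.}
Consider the following assertion.
\begin{itemize}
\item[$(*_j)$] We have $j\in(\J\cap\J')\cup\{0\}$ and $w_l=w'_l$ for $l\le j$. Moreover, there is a $j$-generic point $x$ of $V$ such that $h(x)$ is $j$-generic in $V'$.
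\end{itemize}
It holds for $j=0$. Assume $(*_j)$. By symmetry we may suppose that $q:=w_{j+1}\le w'_{j+1}$. If $q=w_n$, then Step 1 shows that all the remaining weights of both germs equal $q$, and we are done. So suppose that $q<w_n$, and put
\[
J=\#\{l:w_l\le q\}>j,\qquad J'=\#\{l:w'_l\le q\}\ge j .
\]
Note that $J\in\J$. We will prove that $J=J'$ and that $(*_J)$ holds. This will complete the induction.

Let $b$ and $b'$ be the limits of $\pi_j(r^{-1}\cdot x)$ and $\pi_j(r^{-1}\cdot h(x))$. Choose a closed ball $B\subset\C^J$ such that $(b,u_{j+1},\dots,u_J)\in G_J$ for all $u\in B$. For $u\in B$ choose a point $x(u)\in V$ with coordinates
\[
z_l=\begin{cases}z_l(x)+r^qu_l,&l\le j,\\ r^qu_l,&j<l\le J,\\ 0,&l>J.\end{cases}
\]
This point is $J$-generic. By Lemma \ref{le:3}(1), the different choices of $x(u)$ are within distance $o(r^q)$ of each other. Lifting segments therefore gives $\dist(x,x(u))=O(r^q)$ and
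\begin{equation}\label{eq:9}
r^q|u-v|\le\dist(x(u),x(v))\le Cr^q|u-v|+o(r^q),
\end{equation}
where $C$ does not depend on $u$ and $v$.

Define $\Phi\colon B\to\C^n$ by
\[
\Phi_l(u)=\lim\, r^{-q}\begin{cases}z_l(h(x(u)))-z_l(h(x)),&l\le j,\\ z_l(h(x(u))),&l>j.\end{cases}
\]
These quotients are bounded, because $h(x)$ is central and $w'_l\ge q$ for $l>j$. By \eqref{eq:9} and a diagonal argument, the limits exist for all $u$ along one subsequence, and $\Phi$ is Lipschitz.

\smallskip\noindent\emph{Step 3: $\Phi(B)\subset\C^{J'}\times\{0\}$.}
Fix $u\in B$, and let $S$ and $c$ be given by Lemma \ref{le:3} at $x(u)$, with $J$ in place of $j$. We claim that $h(S)$ contains a central point of $V'$.

If not, then $\inf_{h(S)}t'/r\to\infty$ along a subsequence. With $\epsilon=O(r^{w_n})$ we then have, on $h(S)$,
\[
\epsilon\,(t')^{q-w_n}=O\bigl(r^q(r/t')^{w_n-q}\bigr)=o(r^q).
\]
So Lemma \ref{le:4} applies in $V'$ at the $j$-generic point $h(x)$. Since $S$ has diameter $o(r^q)$, it follows that $c$ bounds within distance $o(r^q)$ of $x(u)$. As $q=w_J$, this contradicts Lemma \ref{le:3}(3).

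Hence there is a point $\tilde x(u)\in S$ whose image is central. The point $\tilde x(u)$ is itself $J$-generic, by the construction of $S$. Its image is within distance $o(r^q)$ of $h(x(u))$, and its image has $z_l=O(r^{w'_l})=o(r^q)$ for $l>J'$. So $\Phi_l(u)=0$ for $l>J'$.

\smallskip\noindent\emph{Step 4: each fiber of $\Phi$ has at most $a'$ points.}
Suppose that $\Phi$ takes the same value at $u^0,\dots,u^{a'}$. Then the $z$-components of the points $h(x(u^k))$ agree up to $o(r^q)$. Join each of them to the first by a segment, and lift the segment to $V'$ starting at $h(x(u^k))$.

By Step 3, on these segments $|z_l|=O(r^{w'_l})+o(r^q)$ for every $l$. Hence $(t')^{w_n}=O(r^{w_n})+o(r^q)$, and so $y=o(r^q)$ on the lifts. Each lift therefore has diameter $o(r^q)$. Two of the $a'+1$ lifts must end at the same point. By \eqref{eq:9}, the two corresponding points $u^k$ are equal.

\smallskip\noindent\emph{Step 5: conclusion.}
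By Hurewicz's theorem \cite{HW}, a continuous map with finite fibers from a compact metric space does not lower topological dimension. So $\dim\Phi(B)\ge2J$, and Step 3 gives $J\le J'$. In particular $J'>j$, so $w'_{j+1}=q$. We may therefore exchange the roles of $V$ and $V'$, and we get $J=J'$. Thus $J\in\J'$ and $w_l=w'_l$ for $l\le J$.

The set of $v\in\C^J$ with $(b',v_{j+1},\dots,v_J)\notin G'_J$ is a proper algebraic subset, so it has dimension at most $2J-2$. Choose $u\in B$ with $\Phi(u)$ outside this set. Since $q>w_j$,
\[
\pi_J\bigl(r^{-1}\cdot h(\tilde x(u))\bigr)\longrightarrow(b',\Phi_{j+1}(u),\dots,\Phi_J(u))\in G'_J .
\]
So both $\tilde x(u)$ and its image are $J$-generic. This proves $(*_J)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:2}]
Use normalized weights. The quadratic part of the equation is nonzero and involves only variables of weight $\frac12$. After a linear change of these variables and completion of the square, the equation becomes $y^2=g(z)$, with $y$ of weight $\frac12$. This is a cyclic cover, so Theorem \ref{th:1} gives the first assertion.

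If the quadratic parts have rank at least two, then the highest weights of $g$ and of $g'$ both equal $\frac12$. The factor of proportionality is then $1$.
\end{proof}

\end{document}
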